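\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\baselineskip=17pt

\title[Irrationality sequences and expressible sets]{Irrationality sequences and the size of expressible sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sums $\sum 1/(a_nc_n)$, where $(a_n)$ is given and the $c_n$ are arbitrary positive integers, are studied. When the $a_n$ are the Fermat numbers, all these sums are shown to be irrational. This solves a problem of Erd\H{o}s from 1975 on pairwise coprime irrationality sequences. Under a mild growth assumption, a sequence avoiding a fixed thin set of integers is shown to be an irrationality sequence exactly when $\sum 2^{-n}\log a_n$ diverges. A criterion for the Hausdorff measures of the set of all the sums, and a formula for its Hausdorff dimension, are also obtained.
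\end{abstract}

\maketitle

\section{Introduction}

Let $a=(a_n)_{n\geq 1}$ be a sequence of positive real numbers. Its {\it expressible set} is
\[
\cK(a):=\left\{x\in\R:\ x=\sum_{n=1}^\infty \frac{1}{a_nc_n}\ \text{ for some } c_1,c_2,\ldots\in\N\right\},
\]
where $\N=\{1,2,\dots\}$. We call the $c_n$ the digits of the expansion. Following Erd\H{o}s and Straus (see \cite{Er}), a sequence of positive integers is called an {\it irrationality sequence} if its expressible set contains no rational number. For example, Sylvester's sequence $2,3,7,43,\dots$, defined by $a_{n+1}=a_n^2-a_n+1$, is not an irrationality sequence, because the sum of its reciprocals is $1$. For this sequence, $a_n^{1/2^n}$ tends to $1.264\ldots$.

\smallskip
In 1975, Erd\H{o}s \cite{Er} proved that an increasing sequence of integers with $a_n\geq n^{1+\epsilon}$ and $\limsup a_n^{1/2^n}=\infty$ is an irrationality sequence. The notion is therefore of interest when $a_n^{1/2^n}$ is bounded. Erd\H{o}s gave one example in this range, namely $a_n=2^{2^n}$, where the terms have large common factors. He left open whether there is such an example with pairwise coprime terms, and how slowly an irrationality sequence can grow. The question of describing the irrationality sequences was taken up in \cite[p.~63]{EG} and \cite[Problem E24]{Gu}. In 1991, Han\v{c}l \cite{Ha} showed that $\cK(a)$ contains an interval if $a$ grows somewhat more slowly than $2^{2^n}$. In particular, every irrationality sequence satisfies $\limsup n^{-1}\log_2\log_2a_n\geq 1$. In the other direction, Erd\H{o}s's example was slightly sharpened in \cite{HStS}. We refer to Kova\v{c} and Tao \cite{KT} for a recent account. The most natural pairwise coprime candidate is the sequence of Fermat numbers $2^{2^n}+1$. Golomb \cite{Go} proved that the sum of their reciprocals is irrational, and the work of Duverney \cite{Du} treats digits with $\log c_n=o(2^n)$. In an irrationality sequence, however, the digits may be much larger than the $a_n$.

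The size of $\cK(a)$ has also been investigated. For integer sequences with $a_n\geq n^{1+\epsilon}$, Han\v{c}l, Nair and \v{S}ustek \cite{HNS} proved that $\cK(a)$ has Lebesgue measure zero if $\limsup a_n^{1/3^n}=\infty$. The case of real sequences was left open, see \cite{HSchS}. Han\v{c}l and \v{S}ustek \cite{HS} obtained the same conclusion for $a_n=2^{3^n}$. If $\limsup a_n^{1/t^n}=\infty$ for some $t>3$, Han\v{c}l, Nair, Novotn\'y and \v{S}ustek \cite{HNNS} bounded the Hausdorff dimension $\dim_H\cK(a)$ by $2/(t-1)$. Recently, Gravgaard, Han\v{c}l and Kristensen \cite{GHK} found positive lower bounds. For $a_n=2^{t^n}$ with an integer $t\geq2$, their results give $\dim_H\cK(a)\geq 1/(t+1)$. Hence there remained a gap between the bases $2$ and $3$ for the Lebesgue measure, and a gap between $1/(t+1)$ and $2/(t-1)$ for the dimension.

\smallskip
In this paper we answer the two questions of Erd\H{o}s and close both gaps. We work under the growth condition of Erd\H{o}s, to which we give a name.

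\begin{definition}\label{Def:admissible}
A sequence $1\leq a_1\leq a_2\leq\cdots$ of real numbers is {\it admissible} if there is $\epsilon>0$ such that $a_n\geq n^{1+\epsilon}$ for all large $n$.
\end{definition}

The {\it height} of a rational number $u=p/q$ in lowest terms is $h(u)=\log\max\{|p|,|q|\}$. The height $h(f)$ of a polynomial $f\in\Q[t]$ is the largest height of its coefficients. Our first theorem solves the problem on pairwise coprime sequences by an explicit example.

\begin{theorem}\label{thm-1}
Let $A\geq2$ and $d\geq 1$ be integers, and let $f_n\in\Q[t]$ be polynomials of degree $d$ with $h(f_n)=o(2^n)$. Suppose $a_n=f_n(A^{2^n})$ is a positive integer for all $n\geq1$. Then $(a_n)$ is an irrationality sequence. In particular,
\[
\sum_{n=1}^\infty\frac{1}{(2^{2^n}+1)\,c_n}
\]
is irrational for every sequence $(c_n)$ of positive integers.
\end{theorem}

The second theorem describes the irrationality sequences up to a thin exceptional set, and determines their possible growth rates.

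\begin{theorem}\label{thm-2}
For each $\eta>0$ there is a set $E_\eta\subset\N$, with $\#(E_\eta\cap[1,x])=O(x^\eta)$, such that the following holds for every admissible sequence $(a_n)$ of integers.\\
{\rm (I)} When $\sum 2^{-n}\log a_n<\infty$, $(a_n)$ is not an irrationality sequence.\\
{\rm (II)} When $\sum 2^{-n}\log a_n=\infty$,\\
{\rm (II-1)} $(a_n)$ is an irrationality sequence if $a_n\notin E_\eta$ for all large $n$;\\
{\rm (II-2)} $(a_n)$ is an irrationality sequence if $a_n$ divides $a_{n+1}$ for all $n$;\\
{\rm (II-3)} there is an irrationality sequence of primes $\pi_1<\pi_2<\cdots$ with $\pi_n/a_n\to1$.
\end{theorem}

The same series governs the Lebesgue measure of $\cK(a)$, and a similar one governs the $s$-dimensional Hausdorff measure $\cH^s$. In the next two theorems the $a_n$ need not be integers.

\begin{theorem}\label{thm-3}
Suppose $a$ is admissible and $0<s\leq1$. Put
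\[
\Sigma_s(a):=\sum_{n=1}^\infty\Big(\frac{s}{1+s}\Big)^n\log a_n.
\]
{\rm (I)} When $\Sigma_s(a)=\infty$, we have $\cH^s(\cK(a))=0$.\\
{\rm (II)} When $\Sigma_s(a)<\infty$, we have\\
{\rm (II-1)} $\cH^s(\cK(a))=\infty$ if $s<1$;\\
{\rm (II-2)} $\cK(a)\supset\big(0,\ \prod_{n\geq1}a_n^{-1/2^n}\big]$ if $s=1$.
\end{theorem}

\begin{theorem}\label{thm-4}
Suppose $a$ is admissible, and put $t=\limsup_{n\to\infty}(\log a_n)^{1/n}$.\\
{\rm (I)} When $t\leq2$, we have $\dim_H\cK(a)=1$.\\
{\rm (II)} When $2<t\leq\infty$, we have $\dim_H\cK(a)=\frac{1}{t-1}$.
\end{theorem}

\begin{remark}
By Theorem \ref{thm-2}, there is an irrationality sequence of primes with $\log a_n\sim 2^n/(n\log n)$, but no admissible irrationality sequence satisfies $\log a_n=O(2^n/(n\log^2n))$. By Theorems \ref{thm-3} and \ref{thm-4}, the expressible set of $(2^{2^n})$ has Lebesgue measure $0$ and dimension $1$, and that of $(2^{3^n})$ has dimension $1/2$. For an admissible sequence, $\cK(a)$ has positive Lebesgue measure only if it contains an interval.
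\end{remark}

\begin{remark}
Sylvester's sequence shows that the exceptional set in Theorem \ref{thm-2} cannot be dispensed with. We do not obtain a criterion valid for all sequences meeting $E_\eta$ infinitely often.
\end{remark}

\begin{remark}
Part (II-2) of Theorem \ref{thm-3}, and its consequence (I) of Theorem \ref{thm-2}, are essentially due to Han\v{c}l \cite{Ha}. We include the short proof for completeness. The use of common factors in (II-2) of Theorem \ref{thm-2} goes back to \cite{Er}, and particular cases may be covered by \cite{HStS}. The point of that statement is that the condition is exact.
\end{remark}

The proofs rest on four lemmas, collected in Section \ref{Sec:Lemmas}. Lemma \ref{lem:growth} turns a lower bound for the tails of a series into the convergence of a weighted sum. It is used both for the measure and for the irrationality. Lemma \ref{lem:rational} deduces that a series with a rational sum is generated by a quadratic recursion with small coefficients. Lemmas \ref{lem:relation} and \ref{lem:tower} are needed only for Theorem \ref{thm-1}. The former converts many divisibility conditions into one algebraic relation, and the latter shows that such relations can persist only for a degenerate recursion.

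\smallskip
Section \ref{Sec:3} contains the proofs of Theorem \ref{thm-1} and of (II) of Theorem \ref{thm-2}. The other statements are proved in Section \ref{Sec:4}.

\smallskip
We write $u\ll v$ for $u=O(v)$, and $|I|$ for the length of an interval $I$. The degree of a rational function of one variable means the degree of its numerator minus the degree of its denominator.

\bigskip

\section{Technical lemmas}\label{Sec:Lemmas}

We begin by recalling the Mass Distribution Principle, which will give the lower bound for the Hausdorff measure.

\begin{lemma}[see \cite{Fa}, Principle 4.2]\label{lem:MDP}
Let $\mu$ be a Borel probability measure supported on a compact set $F\subset\R$. If $\mu(I)\leq c|I|^s$ for all sufficiently short intervals $I$, then $\cH^s(F)\geq1/c$.
\end{lemma}

It will be convenient to put the terms of an expansion in order. Let $a$ be admissible and let $(c_n)$ be a sequence of digits. Since $a_nc_n\to\infty$, there is a bijection $\sigma:\N\to\N$ such that
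\begin{equation}\label{eqn:sorted}
b_n:=a_{\sigma(n)}c_{\sigma(n)}
\end{equation}
is non-decreasing. One of $\sigma(1),\dots,\sigma(n)$ is at least $n$. Thus $b_n\geq a_n$, and $(b_n)$ is admissible. For any admissible sequence $(b_n)$ we write
\[
r_n:=\sum_{j>n}\frac1{b_j}\qquad(n\geq0).
\]

\medskip
The first technical lemma would be immediate if $r_n$ were always comparable to $1/b_{n+1}$. As in \cite{Er}, the difficulty comes from long stretches on which $b_n$ grows slowly.

\begin{lemma}\label{lem:growth}
Let $(b_n)$ be admissible, $0<s\leq1$ and $\beta=1+1/s$. Put $p_n=\log(b_1\cdots b_n\,r_n^s)$. Suppose there is $D\geq1$ such that
\begin{equation}\label{eqn:hyp}
p_n\geq-2n\log\big(D(1+\log b_n)\big)
\end{equation}
for all large $n$. Then
\[
\log(b_1\cdots b_n)\ll\beta^n\quad\text{and}\quad\sum_{n=1}^\infty\beta^{-n}|p_n|<\infty.
\]
\end{lemma}

\begin{proof}
Write $S_n=\log(b_1\cdots b_n)$. By admissibility, there are $\theta\in(0,1)$ and $H\geq1$ with $\sum_j b_j^{\theta-1}\leq H$. Hence
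\begin{equation}\label{eqn:tail}
\sum_{j:\ b_j\geq y}\frac1{b_j}\leq Hy^{-\theta}\qquad(y>0).
\end{equation}
In particular, $r_n\leq Hb_{n+1}^{-\theta}$, that is,
\[
p_n+s\theta\log b_{n+1}\leq S_n+s\log H.
\]
On the other hand, by \eqref{eqn:hyp} and the inequality $\log(1+x)\leq\sqrt x$, for large $n$ we have
\[
-p_n\leq2n\log D+2n\sqrt{S_n}\leq2n\log D+n^2+S_n.
\]
These two estimates give
\begin{equation}\label{eqn:crude}
\log b_{n+1}+|p_n|\ll S_n+n^2.
\end{equation}
So $S_n$ grows at most exponentially. Returning to \eqref{eqn:hyp}, we find $C_0>0$ such that $p_n\geq-C_0n^2$ for all $n\geq 1$, whence
\begin{equation}\label{eqn:abs}
-p_n\leq2C_0n^2-|p_n|.
\end{equation}

Put $\kappa=3/2<\beta$ and $y_n=(Hb_{n+1})^{1/\theta}$. We fix three constants, in the following order. By \eqref{eqn:crude}, there is $C_1$ with
\[
\log y_n+|p_n|\leq C_1(S_n+\kappa^n)\qquad(n\geq1).
\]
Next, take an integer $K\geq2$ with $\kappa^K+KC_1\leq\beta^K/2$. Finally, take $L\geq1$ with
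\[
L(\beta-\kappa)\kappa^n\geq2C_0n^2/s+\log K\qquad(n\geq1).
\]
Set $T_n=S_n+L\kappa^n$ and $v_n=\beta^{-n}T_n$. For each $n\geq1$ we distinguish two cases.

\smallskip
{\bf Case 1}: $b_{n+K}\geq y_n$. By \eqref{eqn:tail},
\[
r_n\leq\frac{K-1}{b_{n+1}}+Hy_n^{-\theta}=\frac{K}{b_{n+1}}.
\]
Since $-\log r_n=(S_n-p_n)/s$, this gives $S_{n+1}\leq\beta S_n-p_n/s+\log K$. By \eqref{eqn:abs} and the choice of $L$, we get $T_{n+1}\leq\beta T_n-|p_n|$. Thus
\[
\beta^{-n}|p_n|\leq\beta(v_n-v_{n+1}).
\]

\smallskip
{\bf Case 2}: $b_{n+K}<y_n$. Then
\[
T_{n+K}\leq S_n+K\log y_n+L\kappa^{n+K}\leq(\kappa^K+KC_1)T_n\leq\beta^KT_n/2,
\]
so $v_{n+K}\leq v_n/2$. For $n\leq j<n+K$ we have $|p_j|\leq C_1T_j\leq C_1T_{n+K}$. Thus
\[
\sum_{j=n}^{n+K-1}\beta^{-j}|p_j|\leq KC_1\beta^K\frac{v_n}2\leq KC_1\beta^K(v_n-v_{n+K}).
\]

\smallskip
Starting from $n_1=1$, we obtain in this way a sequence $(n_i)$ with $n_{i+1}-n_i\in\{1,K\}$ and
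\[
0\leq\sum_{n_i\leq j<n_{i+1}}\beta^{-j}|p_j|\leq C_2(v_{n_i}-v_{n_{i+1}}),
\]
where $C_2$ does not depend on $i$. The right hand side telescopes, so the series converges. Moreover, $v_{n_i}\leq v_1$ for all $i$. As $T_n$ is increasing and $n_{i+1}-n_i\leq K$, it follows that $S_n\leq T_n\ll\beta^n$.
\end{proof}

\medskip
The second technical lemma concerns series with a rational sum. Integer numerators of the tails are a classical tool in this subject, see \cite{ES}. What we need is the summability in part (3).

\begin{lemma}\label{lem:rational}
Let $(b_n)$ be an admissible sequence of integers, and suppose $\sum1/b_n$ is rational with denominator $q$. For $n\geq0$, put $Q_n=qb_1\cdots b_n$ and $P_n=Q_nr_n$. Then
\begin{itemize}
\item[(1)] $P_n$ is a positive integer, and $P_n\geq b_1\cdots b_n/\operatorname{lcm}(b_1,\dots,b_n)$;
\item[(2)] $b_{n+1}=(Q_n+P_{n+1})/P_n$ and $Q_{n+1}=Q_nb_{n+1}$;
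\item[(3)] $\log Q_n\ll2^n$ and $\sum2^{-n}\log P_n<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
The number $q\operatorname{lcm}(b_1,\dots,b_n)\,r_n$ is a positive integer, which gives (1). Multiplying $r_{n+1}=r_n-1/b_{n+1}$ by $Q_{n+1}$, we get $P_{n+1}=P_nb_{n+1}-Q_n$, which gives (2). For (3), apply Lemma \ref{lem:growth} with $s=1$. Here $p_n=\log(P_n/q)\geq-\log q$, so \eqref{eqn:hyp} holds with $D=q$.
\end{proof}

\medskip
The third technical lemma is a variant of Runge's method: we construct a function whose value is integral and too small to be non-zero. The way in which it combines several moduli is modelled on the lattice constructions of H\aa stad \cite{Has} and Coppersmith \cite{Co}.

Let $\kk\subset\F$ be fields, and let $\cO$ be a ring with $\kk\subset\cO\subset\F$. Suppose we are given a function $\nu:\F\setminus\{0\}\to\R$, extended by $\nu(0)=-\infty$, such that
\begin{equation}\label{eqn:nu}
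\begin{gathered}
\nu(uv)=\nu(u)+\nu(v),\qquad\nu(u+v)\leq\max\{\nu(u),\nu(v)\},\\
\nu(u)\geq0\quad\text{for all } u\in\cO\setminus\{0\}.
\end{gathered}
\end{equation}
Then $\nu$ vanishes on $\kk\setminus\{0\}$. If $\nu(X)>0$, it follows that $X$ is transcendental over $\kk$ and that
\begin{equation}\label{eqn:deg}
\nu(g(X))=\nu(X)\deg g\qquad\text{for all } g\in\kk(t).
\end{equation}

\begin{lemma}\label{lem:relation}
Let $X,Z\in\cO$ and $\rho\in\N$ satisfy $\nu(X)>0$ and $\nu(Z)\leq\rho\,\nu(X)$. For $i$ in a finite set $I$, let $g_i,\varphi_i$ be polynomials over $\kk$ of degrees $m_i,n_i\geq1$. Suppose that the $\varphi_i$ are pairwise coprime, that $\varphi_i(Z)/g_i(X)\in\cO$ for all $i\in I$, and that
\[
\Lambda:=\sum_{i\in I}\frac{m_i}{n_i}>4\rho.
\]
Let $M\in\N$ be a common multiple of the numbers $2n_i$. Then $R(X,Z)=0$ for some non-zero polynomial $R\in\kk[t,z]$ of degree at most $M\Lambda$ in each variable.
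\end{lemma}

\begin{proof}
First, the $g_i$ are pairwise coprime. Indeed, let $g$ divide $g_i$ and $g_{i'}$, with $i\neq i'$. Evaluating an identity $u\varphi_i+v\varphi_{i'}=1$ at $Z$ and dividing by $g(X)$, we see that $1/g(X)\in\cO$. By \eqref{eqn:nu} and \eqref{eqn:deg}, $g$ is constant.

Let $V$ be the $\kk$-vector space of the rational functions
\[
G(t,z)=\sum_{i\in I}\sum_{\ell=1}^{M/n_i-1}u_{i\ell}(t,z)\Big(\frac{\varphi_i(z)}{g_i(t)}\Big)^\ell,
\]
where $u_{i\ell}\in\kk[t,z]$, $\deg_tu_{i\ell}<m_i$ and $\deg_zu_{i\ell}<M-\ell n_i$. For every $G\in V$ we have $G(X,Z)\in\cO$. By the uniqueness of partial fraction expansions over the field $\kk(z)$, the function $G$ determines the $u_{i\ell}$. Therefore
\[
\dim V=\sum_{i\in I}m_i\sum_{\ell=1}^{M/n_i-1}(M-\ell n_i)
=\frac M2\sum_{i\in I}\frac{m_i}{n_i}(M-n_i)\geq\frac{M^2\Lambda}{4}>\rho M^2.
\]
Each $G\in V$ can be written as $\sum_{e=0}^{M-1}G_e(t)z^e$, with $G_e\in\kk(t)$ of negative degree. Expand the $G_e$ in powers of $1/t$. The vanishing of the coefficients of $t^{-1},\dots,t^{-\rho M}$ in all the $G_e$ amounts to $\rho M^2$ linear conditions on $G$. Hence there is a non-zero $G\in V$ with $\deg G_e<-\rho M$ for all $e$. By \eqref{eqn:deg},
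\[
\nu(G(X,Z))<-\rho M\nu(X)+M\rho\,\nu(X)=0.
\]
Since $G(X,Z)\in\cO$, we must have $G(X,Z)=0$. We take $R=G\prod_{i}g_i^{M/n_i}$.
\end{proof}

\medskip
The last lemma says that a sequence of quadratic maps can stay algebraically related to repeated squaring, with bounded degrees, only in a degenerate way. We use two standard facts on function fields of one variable over an algebraically closed field $\kk$ of characteristic zero, see \cite[Chapter 3]{St}. One is the Riemann--Hurwitz formula. The other is Riemann's inequality, by which the genus of $L=\kk(X,Z)$ is at most $([L:\kk(X)]-1)([L:\kk(Z)]-1)$.

\begin{lemma}\label{lem:tower}
Let $\kk$ be an algebraically closed field of characteristic zero. Let $X_j,Z_j$ $(j\in\Z)$ be elements of an extension field, each transcendental over $\kk$, such that
\[
X_{j+1}=X_j^2,\qquad Z_{j+1}=\lambda_jZ_j^2+\gamma_j,
\]
with $\lambda_j\in\kk\setminus\{0\}$ and $\gamma_j\in\kk$. Suppose there is $D$ such that every pair $(X_j,Z_j)$ is a zero of a non-zero polynomial over $\kk$ of degree at most $D$ in each variable. If $1/X_0$ is not integral over $\kk[X_0,Z_0]$, then $\gamma_0=0$.
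\end{lemma}

\begin{proof}
The fields $L_j=\kk(X_j,Z_j)$ are function fields of one variable, with $L_{j+1}\subset L_j$, $[L_j:\kk(X_j)]\leq D$ and $[L_j:\kk(Z_j)]\leq D$. Since $[\kk(X_i):\kk(X_j)]=2^{j-i}$, we have
\begin{equation}\label{eqn:index}
[L_i:L_j]\geq2^{j-i}/D\qquad(i\leq j).
\end{equation}
Let $\mathfrak g_j$ be the genus of $L_j$, and let $\mathcal S_j$ be the set of places of $L_j$ which are zeros of $X_j$, poles of $X_j$ or poles of $Z_j$. Then $\mathfrak g_j\leq D^2$ and $2\leq\#\mathcal S_j\leq3D$. So the numbers
\[
\chi_j:=2\mathfrak g_j-2+\#\mathcal S_j
\]
are non-negative and bounded. For $i<j$, $X_j$ is a power of $X_i$, and $Z_j$ is a non-constant polynomial in $Z_i$. Hence $\mathcal S_i$ consists exactly of the places above $\mathcal S_j$. With $e=[L_i:L_j]$, the Riemann--Hurwitz formula gives
\[
2\mathfrak g_i-2\geq e(2\mathfrak g_j-2)+e\,\#\mathcal S_j-\#\mathcal S_i,
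\]
that is, $\chi_i\geq e\chi_j$. Letting $i\to-\infty$ and using \eqref{eqn:index}, we get $\chi_j=0$ for all $j$. Thus $\mathfrak g_j=0$, and $\mathcal S_j$ consists of the only zero and the only pole of $X_j$. Consequently, $L_j=\kk(T_j)$ for some $T_j$ such that $X_j$ is a positive power of $T_j$ and $Z_j\in\kk[T_j,1/T_j]$.

Write $T=T_0$. Suppose $Z_0$ has a pole of order $m\geq1$ at $T=0$. Then $T^{m-1}Z_0$ is the sum of a polynomial in $T$ and a non-zero constant multiple of $1/T$, so $1/T\in\kk[T,Z_0]$. This ring is integral over $\kk[X_0,Z_0]$ and contains $1/X_0$, contrary to the assumption. Hence $Z_0\in\kk[T]$, and so $Z_j\in\kk[T]$ for all $j\geq0$.

For $j\geq0$, a positive power of $T_j$ equals a positive power of $T$. Therefore $T_j$ is a constant multiple of $T^{e_j}$, where $e_j=[L_0:L_j]$. We obtain
\begin{equation}\label{eqn:lacunary}
Z_j\in\kk[T^{e_j}],\qquad e_j\to\infty.
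\end{equation}
Assume $\gamma_0\neq0$. Then, for $i=0$ or for $i=1$, the polynomial $Z_i$ is not a monomial. Let $u$ and $u-w$, with $0<w\leq u$, be the two largest exponents occurring in it. As $2u-w>0$, the two largest exponents occurring in $Z_{i+1}=\lambda_iZ_i^2+\gamma_i$ are $2u$ and $2u-w$. By induction, the two largest exponents in $Z_j$ differ by $w$ for all $j\geq i$. This contradicts \eqref{eqn:lacunary}.
\end{proof}

\bigskip

\section{Proofs for Theorem \ref{thm-1} and (II) of Theorem \ref{thm-2}}\label{Sec:3}

\subsection{Proof of Theorem \ref{thm-1}}

Since $h(f_n)=o(2^n)$, we have $\log a_n\sim 2^nd\log A$. Omitting finitely many terms, and replacing $A$ by the corresponding power of $A$, we may assume that $(a_n)$ is admissible.

Suppose that $\sum1/(a_nc_n)$ is rational. Let $\sigma$ and $b_n$ be as in \eqref{eqn:sorted}, and let $P_n,Q_n$ be as in Lemma \ref{lem:rational}. Put $z_n=Q_n+P_{n+1}/2$. By part (2) of that lemma, $Q_{n+1}=(z_n^2-P_{n+1}^2/4)/P_n$, and so
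\begin{equation}\label{eqn:recursion}
z_{n+1}=\frac{z_n^2}{P_n}+\Delta_n,\qquad\text{where}\quad\Delta_n=\frac{2P_nP_{n+2}-P_{n+1}^2}{4P_n}.
\end{equation}
By part (3), $\log P_n=o(2^n)$ and $\log a_{\sigma(n)}\leq\log b_n\ll2^n$. Hence there are $C,\rho\in\N$ such that
\begin{equation}\label{eqn:Crho}
\sigma(n)\leq n+C\quad\text{and}\quad a_n\leq z_n\leq A^{\rho2^n}\qquad(n\geq1).
\end{equation}

If $\Delta_n=0$ for all large $n$, then the ratio $P_{n+1}/P_n$ is eventually halved at each step. This forces $P_n\to0$, which is impossible. So the set $\{n:\Delta_n\neq0\}$ is infinite, and we can fix a non-principal ultrafilter $\cU$ on $\N$ which contains it. We will reach a contradiction in three steps.

\smallskip
{\bf Step 1}. We construct a field in which the numbers of height $o(2^N)$ are constants. Consider the sequences $(u_N)$ of rational numbers, defined for all large $N$, and identify two of them if they agree on a set belonging to $\cU$. The classes $[u_N]$ form a field of characteristic zero. We have $h(uv)\leq h(u)+h(v)$, $h(u+v)\leq h(u)+h(v)+\log2$ and $h(1/u)=h(u)$. Therefore
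\[
\F=\Big\{[u_N]:\ \lim_{\cU}2^{-N}h(u_N)<\infty\Big\},\qquad
\kk=\Big\{[u_N]:\ \lim_{\cU}2^{-N}h(u_N)=0\Big\}
\]
are subfields. Let $\cO$ be the set of the quotients $[m_N]/[m'_N]$, where $m_N$ and $m_N'$ are integers, $[m_N]\in\F$ and $[m'_N]\in\kk\setminus\{0\}$. This is a ring, and $\kk\subset\cO\subset\F$. For a non-zero element of $\F$, put
\[
\nu([u_N])=\lim_{\cU}\frac{\log|u_N|}{2^N\log A}.
\]
As $|\log|u||\leq h(u)$, this limit is finite, and it is zero on $\kk\setminus\{0\}$. A non-zero integer has absolute value at least $1$, so all the properties \eqref{eqn:nu} hold.

For $j\in\Z$, define
\[
X_j=[A^{2^{N+j}}]\in\cO,\qquad Z_j=[z_{N+j}]\in\cO,\qquad\widetilde P_j=[P_{N+j}]\in\kk\setminus\{0\},
\]
and $\gamma_j=[\Delta_{N+j}]\in\kk$. By \eqref{eqn:Crho}, $\nu(X_j)=2^j$ and $0<\nu(Z_j)\leq\rho\,\nu(X_j)$. In particular, $X_j$ and $Z_j$ are transcendental over $\kk$. By \eqref{eqn:recursion} and the choice of $\cU$,
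\begin{equation}\label{eqn:tower}
X_{j+1}=X_j^2,\qquad Z_{j+1}=Z_j^2/\widetilde P_j+\gamma_j,\qquad\gamma_0\neq0.
\end{equation}

\smallskip
{\bf Step 2}. We find an algebraic relation between $X_j$ and $Z_j$, whose degree is bounded independently of $j$. Fix $j\in\Z$. Define polynomials in $\kk[z]$ by
\[
\psi_0=z-\frac{\widetilde P_{j+1}}2,\qquad
\varphi_{i+1}=\frac{\psi_i+\widetilde P_{j+i+1}}{\widetilde P_{j+i}},\qquad
\psi_{i+1}=\psi_i\varphi_{i+1}\qquad(i\geq0).
\]
By Lemma \ref{lem:rational} (2), $\psi_i(Z_j)=[Q_{N+j+i}]$ and $\varphi_i(Z_j)=[b_{N+j+i}]$. The degree of $\varphi_i$ is $n_i=2^{i-1}$. For $1\leq i\leq i'$, the polynomial $\varphi_i$ divides $\psi_{i'}$, so $\varphi_{i'+1}$ is congruent to a non-zero constant modulo $\varphi_i$. Thus the $\varphi_i$ are pairwise coprime.

Put $k=C+2\rho+1$. For $n=N+j$, let
\[
I=\{1\leq i\leq k:\ \sigma(n+i)>n+C\},\qquad\tau(i)=\sigma(n+i)-n\quad(i\in I).
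\]
By \eqref{eqn:Crho}, $C<\tau(i)\leq i+C$. So there are finitely many possibilities for $(I,\tau)$, and one of them occurs for all $N$ in a set belonging to $\cU$. We fix this one. The $n$ values $\sigma(1),\dots,\sigma(n)$ lie in $[1,n+C]$ and leave only $C$ integers of this interval unused. Hence $\#I\geq k-C$. Since $\tau$ is injective,
\[
\sum_{i\in I}\tau(i)\geq\sum_{\ell=1}^{\#I}(C+\ell)\geq\sum_{\ell=1}^{\#I}(k-\#I+\ell)\geq\sum_{i\in I}i.
\]
By the inequality of arithmetic and geometric means,
\begin{equation}\label{eqn:amgm}
2\rho+1\leq\#I\leq\sum_{i\in I}2^{\tau(i)-i}\leq2^Ck.
\end{equation}

For $i\in I$, let $g_i(t)$ be the polynomial whose coefficients are the classes of the coefficients of $f_{N+j+\tau(i)}(t^{2^{\tau(i)}})$. Then $g_i\in\kk[t]$, its degree is $m_i=2^{\tau(i)}d$, and $g_i(X_j)=[a_{\sigma(N+j+i)}]$. Consequently,
\[
\frac{\varphi_i(Z_j)}{g_i(X_j)}=[c_{\sigma(N+j+i)}]\in\cO.
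\]
By \eqref{eqn:amgm}, the sum $\Lambda=\sum_{i\in I}m_i/n_i$ satisfies $4\rho<\Lambda\leq2^{C+1}dk$. We apply Lemma \ref{lem:relation} with $M=2^k$. It shows that $(X_j,Z_j)$ is a zero of a non-zero polynomial over $\kk$ of degree at most $D=2^{k+C+1}dk$ in each variable. This number does not depend on $j$.

\smallskip
{\bf Step 3}. Let $\overline\kk$ be the algebraic closure of $\kk$ in an algebraic closure of $\F$. The elements $X_j,Z_j$ are transcendental over $\overline\kk$. If $1/X_0$ were integral over $\overline\kk[X_0,Z_0]$, it would be integral over $\kk[X_0,Z_0]\subset\cO$. Multiplying a monic equation of degree $m$ for $1/X_0$ by $X_0^{m-1}$, we would get $1/X_0\in\cO$. But $\nu(1/X_0)=-1$, so this is excluded by \eqref{eqn:nu}.

All the assumptions of Lemma \ref{lem:tower} now hold over $\overline\kk$, and the lemma gives $\gamma_0=0$. This contradicts \eqref{eqn:tower}. Hence $(a_n)$ is an irrationality sequence. The Fermat numbers correspond to $A=2$ and $f_n(t)=t+1$.

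\subsection{Proof for (II-1) of Theorem \ref{thm-2}}

We may assume $\eta<1$. Put $\delta=\eta/4$. By a {\it code} we mean a finite sequence $w=(q,P_0,\dots,P_n)$ of positive integers, with $n\geq1$. Its weight is
\[
W(w)=(q+1)(P_0+1)\cdots(P_n+1).
\]
Starting from $Q_0=q$, the recursion in Lemma \ref{lem:rational} (2) produces from $w$ positive rational numbers $b_1,\dots,b_n$. Denote the last of them by $b(w)$. We define $E_\eta$ as the set of integers $m\geq2$ for which there is a code $w$ such that
\begin{equation}\label{eqn:E}
W(w)\leq m^\delta,\qquad b(w)\in m\N,\qquad\log b(w)\leq(\log m)^{1+\delta}.
\end{equation}

Let us count the elements of $E_\eta\cap[1,x]$. Summing over all codes, we have
\[
\sum_wW(w)^{-2}=\sum_{\ell\geq3}\Big(\frac{\pi^2}6-1\Big)^\ell<1.
\]
So there are at most $x^{2\delta}$ codes with $W(w)\leq x^\delta$. An integer $b$ with $\log b\leq(\log x)^{1+\delta}$ has $\omega\ll(\log x)^{1+\delta}$ prime factors $p$, and $\sum_{p\mid b}p^{-\delta}\ll\omega^{1-\delta}$. By Rankin's trick, the number of its divisors not exceeding $x$ is at most
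\[
x^\delta\prod_{p\mid b}(1-p^{-\delta})^{-1}\leq x^\delta\exp\Big(O\big((\log x)^{1-\delta^2}\big)\Big)\ll x^{2\delta}.
\]
Hence $\#(E_\eta\cap[1,x])\ll x^{4\delta}=x^\eta$.

Now suppose that $\sum2^{-n}\log a_n=\infty$ and that $\sum1/(a_nc_n)$ is rational. We show that $a_m\in E_\eta$ for infinitely many $m$. With the notation of \eqref{eqn:sorted} and Lemma \ref{lem:rational}, let $w_n=(q,P_0,\dots,P_n)$. Then $b(w_n)=b_n$. By Lemma \ref{lem:rational} (3), after an exchange of the order of summation, $\sum2^{-n}\log W(w_n)<\infty$. Therefore
\[
\log a_n\geq\delta^{-1}\log W(w_n)+2^n/n^2
\]
for infinitely many $n$. For such an $n$, choose $j\leq n$ with $m:=\sigma(j)\geq n$. Then $a_m$ divides $b(w_j)$, and $W(w_j)\leq W(w_n)\leq a_n^\delta\leq a_m^\delta$. Moreover, $\log b_j\leq\log Q_n\ll2^n$. So, when $n$ is large,
\[
\log b(w_j)\leq(2^n/n^2)^{1+\delta}\leq(\log a_m)^{1+\delta}.
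\]
Thus the code $w_j$ satisfies \eqref{eqn:E} for the integer $a_m$, and $a_m\in E_\eta$. Since $m\geq n$, there are infinitely many such $m$.

\subsection{Proof for (II-2) of Theorem \ref{thm-2}}

Suppose that $a_n\mid a_{n+1}$ for all $n$ and that $\sum1/(a_nc_n)$ is rational. Let $n\geq2$ and $m=\max\{\sigma(1),\dots,\sigma(n)\}$. Then $a_mc_{\sigma(1)}\cdots c_{\sigma(n)}$ is a common multiple of $b_1,\dots,b_n$. The second largest of $\sigma(1),\dots,\sigma(n)$ is at least $n-1$. By Lemma \ref{lem:rational} (1),
\[
P_n\geq\frac{a_{\sigma(1)}\cdots a_{\sigma(n)}}{a_m}\geq a_{n-1}.
\]
Then Lemma \ref{lem:rational} (3) gives $\sum2^{-n}\log a_n<\infty$, contrary to the assumption.

\subsection{Proof for (II-3) of Theorem \ref{thm-2}}

Call a prime good if it does not belong to $E_{1/2}$. Put $\pi_0=0$, and let $\pi_n$ be the least good prime with $\pi_n\geq a_n$ and $\pi_n>\pi_{n-1}$. By induction on $j\leq n$, $\pi_j$ does not exceed the $j$-th good prime in $[a_n,\infty)$.

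Fix $\delta>0$. By the Prime Number Theorem, for large $n$ the interval $[a_n,(1+\delta)a_n]$ contains at least $\delta a_n/(2\log a_n)$ good primes. By admissibility, this is more than $n$ when $n$ is large. Hence $\pi_n/a_n\to1$. The sequence $(\pi_n)$ is admissible, avoids $E_{1/2}$, and satisfies $\sum2^{-n}\log\pi_n=\infty$. By (II-1), it is an irrationality sequence.

\bigskip

\section{Remaining proofs}\label{Sec:4}

In this section $\beta=1+1/s$, so that $\Sigma_s(a)=\sum\beta^{-n}\log a_n$.

\subsection{Proof of Theorem \ref{thm-3}, case I}

We show that the hypothesis of Lemma \ref{lem:growth} holds, with room to spare, outside a set of $\cH^s$-measure zero. Choose $\theta\in(0,1)$ with $\sum a_i^{\theta-1}<\infty$, and then $D\geq1$ with
\[
\sum_{i=1}^\infty\sum_{c=1}^\infty\frac{a_i^{\theta-1}}{c(1+\log c)^2}\leq\frac{D^2}2.
\]
For $w=((i_1,e_1),\dots,(i_n,e_n))\in(\N^2)^n$, write $y_j=a_{i_j}e_j$. Let $I_w$ be the closed interval with left endpoint $\sum_{j=1}^n1/y_j$, whose length is given by
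\[
|I_w|^s=\prod_{j=1}^n\frac{a_{i_j}^\theta}{D^2y_j(1+\log y_j)^2}.
\]
By the choice of $D$,
\[
\sum_{w\in(\N^2)^n}|I_w|^s\leq2^{-n}.
\]
Hence the set
\[
F=\bigcap_{N\geq1}\ \bigcup_{n\geq N}\ \bigcup_{w\in(\N^2)^n}I_w
\]
satisfies $\cH^s(F)=0$. It is enough to prove that $\cK(a)\subset F$.

Suppose $x=\sum1/(a_nc_n)\notin F$, and let $\sigma$ and $b_n$ be as in \eqref{eqn:sorted}. For all large $n$, the point $x$ lies outside the interval $I_w$ with $w=((\sigma(j),c_{\sigma(j)}))_{j\leq n}$. This means that $r_n>|I_w|$. Since $a_{\sigma(1)}\cdots a_{\sigma(n)}\geq a_n$, we get
\[
p_n=\log(b_1\cdots b_n\,r_n^s)\geq\theta\log a_n-2n\log\big(D(1+\log b_n)\big).
\]
By Lemma \ref{lem:growth}, $\log b_n\ll\beta^n$ and $\sum\beta^{-n}|p_n|<\infty$. The last inequality then gives $\theta\log a_n\leq|p_n|+O(n^2)$. So $\Sigma_s(a)<\infty$, contrary to the assumption.

\subsection{Theorem \ref{thm-3}, case II-1}

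We spread the $n$-th digit uniformly over a window whose length is comparable to its position. Cantor sets of this kind were used for continued fractions in \cite[Lemma 3.2]{FLWW}, and for more general expansions in \cite[Lemma 2.3]{LR}. To reach the critical measure, we choose the windows recursively.

Let $T_0=\sum_{j\geq1}\beta^{-j}\log(ja_j)<\infty$. Since $s<1$, we can take $T>T_0$ with $\exp\big((T-T_0)(1/s-1)\big)\geq64$. Define
\[
M_1=e^{\beta(T+T_0)},\qquad C_n=\Big\lceil\frac{M_n^{1/s}}{na_n}\Big\rceil,\qquad M_{n+1}=M_nC_n,\qquad B_n=a_nC_n.
\]
Then $\log M_{n+1}\geq\beta\log M_n-\log(na_n)$. Dividing by $\beta^{n+1}$ and summing, we get $\log M_n\geq T\beta^n$ for all $n$. As $\log(na_n)\leq T_0\beta^n$, it follows that $M_n^{1/s}/(na_n)\geq e^{T-T_0}>1$. Hence $C_n^{1/s-1}\geq64$ and
\begin{equation}\label{eqn:BM}
\frac{M_n^{1/s}}n\leq B_n\leq\frac{2M_n^{1/s}}n.
\end{equation}
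Consequently,
\begin{equation}\label{eqn:sep}
B_{n+1}\geq\frac{M_n^{1/s}C_n^{1/s}}{n+1}\geq\frac{B_nC_n^{1/s}}4\geq16B_nC_n.
\end{equation}

Choose the digits $c_n\in\{C_n,\dots,2C_n-1\}$ independently and uniformly, and let $\mu$ be the distribution of $\sum1/(a_nc_n)$. It is supported on a compact subset of $\cK(a)$. Each choice of the first $n$ digits has probability $M_1/M_{n+1}$.

Two different values of $c_n$ give terms $1/(a_nc_n)$ which differ by at least $1/(4B_nC_n)$. By \eqref{eqn:sep}, the sum of all the later terms lies between $0$ and $2/B_{n+1}\leq1/(8B_nC_n)$. Thus, if two digit sequences first differ at the place $n$, then their sums are at distance at least
\[
\frac1{8B_nC_n}\geq\frac2{B_{n+1}}.
\]

Let $I$ be an interval with $1/B_{n+1}\leq|I|<1/B_n$. By the above, all the digit sequences whose sums lie in $I$ have the same first $n-1$ digits, and their $n$-th digit takes at most $1+8B_nC_n|I|$ values. Therefore
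\[
\mu(I)\leq M_1\Big(\frac1{M_{n+1}}+\frac{8B_n|I|}{M_n}\Big).
\]
By \eqref{eqn:BM},
\[
\frac1{M_{n+1}}\leq\Big(\frac2{nB_{n+1}}\Big)^s\leq\Big(\frac{2|I|}n\Big)^s,\qquad
\frac{B_n|I|}{M_n}\leq(B_n|I|)^{1-s}\Big(\frac{2|I|}n\Big)^s\leq\Big(\frac{2|I|}n\Big)^s.
\]
So $\mu(I)\leq9M_1(2/n)^s|I|^s$. Since $n\to\infty$ as $|I|\to0$, Lemma \ref{lem:MDP} applies with every $c>0$. We conclude that $\cH^s(\cK(a))=\infty$.

\subsection{Theorem \ref{thm-3}, case II-2, and Theorem \ref{thm-2}, case I}

As in \cite{Ha}, we construct the digits one at a time. Since $\sum2^{-n}\log a_n<\infty$, the numbers
\[
t_n=\prod_{j\geq n}a_j^{-2^{n-j-1}}
\]
are positive. They satisfy $t_{n+1}=a_nt_n^2$, and $t_n\leq1/a_n$ by monotonicity. Let $x_1\in(0,t_1]$. Given $x_n\in(0,t_n]$, put $y=1/(a_nx_n)$ and $c_n=\lfloor y\rfloor+1$. Then
\[
0<x_{n+1}:=x_n-\frac1{a_nc_n}=\frac{c_n-y}{a_nyc_n}\leq\frac1{a_ny^2}=a_nx_n^2\leq t_{n+1}.
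\]
As $t_n\to0$, we obtain $x_1=\sum1/(a_nc_n)$. Hence $(0,t_1]\subset\cK(a)$. In particular, $\cK(a)$ contains rational numbers, which proves (I) of Theorem \ref{thm-2}.

\subsection{Proof of Theorem \ref{thm-4}}

Let $0<s\leq1$. By the root test, $\Sigma_s(a)$ is finite if $1+1/s>t$, and infinite if $1+1/s<t$. When $t\leq2$, Theorem \ref{thm-3} gives $\cH^s(\cK(a))=\infty$ for all $s<1$, so the dimension is $1$. When $2<t\leq\infty$, it gives $\cH^s(\cK(a))=\infty$ for $s<1/(t-1)$ and $\cH^s(\cK(a))=0$ for $s>1/(t-1)$. Thus $\dim_H\cK(a)=1/(t-1)$.

\bigskip

\begin{thebibliography}{99}

\bibitem{Co} D. Coppersmith, \emph{Small solutions to polynomial equations, and low exponent RSA vulnerabilities}, J. Cryptology 10 (1997), 233--260.

\bibitem{Du} D. Duverney, \emph{Irrationality of fast converging series of rational numbers}, J. Math. Sci. Univ. Tokyo 8 (2001), 275--316.

\bibitem{Er} P. Erd\H{o}s, \emph{Some problems and results on the irrationality of the sum of infinite series}, J. Math. Sci. 10 (1975), 1--7.

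\bibitem{EG} P. Erd\H{o}s and R. L. Graham, \emph{Old and New Problems and Results in Combinatorial Number Theory}, Monogr. Enseign. Math. 28, Geneva, 1980.

\bibitem{ES} P. Erd\H{o}s and E. G. Straus, \emph{On the irrationality of certain Ahmes series}, J. Indian Math. Soc. (N.S.) 27 (1963), 129--133.

\bibitem{Fa} K. Falconer, \emph{Fractal Geometry. Mathematical Foundations and Applications}, 2nd ed., Wiley, Chichester, 2003.

\bibitem{FLWW} A.-H. Fan, L. Liao, B.-W. Wang and J. Wu, \emph{On Khintchine exponents and Lyapunov exponents of continued fractions}, Ergodic Theory Dynam. Systems 29 (2009), 73--109.

\bibitem{Go} S. W. Golomb, \emph{On the sum of the reciprocals of the Fermat numbers and related irrationalities}, Canad. J. Math. 15 (1963), 475--478.

\bibitem{GHK} M. Gravgaard, J. Han\v{c}l and S. Kristensen, \emph{Lower bounds for the Hausdorff dimension of expressible sets}, arXiv:2605.26839 (2026).

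\bibitem{Gu} R. K. Guy, \emph{Unsolved Problems in Number Theory}, 3rd ed., Springer, New York, 2004.

\bibitem{Ha} J. Han\v{c}l, \emph{Expression of real numbers with the help of infinite series}, Acta Arith. 59 (1991), 97--104.

\bibitem{HNNS} J. Han\v{c}l, R. Nair, L. Novotn\'y and J. \v{S}ustek, \emph{On the Hausdorff dimension of the expressible set of certain sequences}, Acta Arith. 155 (2012), 85--90.

\bibitem{HNS} J. Han\v{c}l, R. Nair and J. \v{S}ustek, \emph{On the Lebesgue measure of the expressible set of certain sequences}, Indag. Math. (N.S.) 17 (2006), 567--581.

\bibitem{HSchS} J. Han\v{c}l, A. Schinzel and J. \v{S}ustek, \emph{On expressible sets of geometric sequences}, Funct. Approx. Comment. Math. 39 (2008), 71--95.

\bibitem{HStS} J. Han\v{c}l, J. \v{S}t\v{e}pni\v{c}ka and J. \v{S}ustek, \emph{Linearly unrelated sequences and problem of Erd\H{o}s}, Ramanujan J. 17 (2008), 331--342.

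\bibitem{HS} J. Han\v{c}l and J. \v{S}ustek, \emph{Sequences of Cantor type and their expressibility}, Math. Slovaca 67 (2017), 41--50.

\bibitem{Has} J. H\aa stad, \emph{Solving simultaneous modular equations of low degree}, SIAM J. Comput. 17 (1988), 336--341.

\bibitem{KT} V. Kova\v{c} and T. Tao, \emph{On several irrationality problems for Ahmes series}, arXiv:2406.17593.

\bibitem{LR} L. Liao and M. Rams, \emph{Big Birkhoff sums in $d$-decaying Gauss like iterated function systems}, Studia Math. 264 (2022), 1--25.

\bibitem{St} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Grad. Texts in Math. 254, Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
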